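\documentclass[11pt,leqno]{article}
\usepackage{fullpage,amsthm,amsfonts,amssymb,amsmath}
\newcommand{\R}{\mathbb R}\newcommand{\Z}{\mathbb Z}
\newcommand{\eps}{\varepsilon}\newcommand{\jet}{\mathsf j}
\newcommand{\T}{\mathcal T}\newcommand{\cL}{\mathcal L}\newcommand{\cN}{\mathcal N}
\newcommand{\cS}{\mathcal S}\newcommand{\cX}{\mathcal X}\newcommand{\cY}{\mathcal Y}
\newcommand{\cG}{\mathcal G}\newcommand{\cP}{\mathcal P}\newcommand{\cM}{\mathcal M}
\newcommand{\cR}{\mathcal R}\newcommand{\cW}{\mathcal W}\newcommand{\cO}{\mathcal O}
\newcommand{\sx}{\mathsf x}\newcommand{\bk}{\mathbf k}\newcommand{\jb}[1]{\langle #1\rangle}
\renewcommand{\Re}{\operatorname{Re}}\renewcommand{\Im}{\operatorname{Im}}
\DeclareMathOperator{\sech}{sech}\DeclareMathOperator{\diag}{diag}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}\newtheorem{remark}[theorem]{Remark}
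\numberwithin{equation}{section}

\title{Moving modulating pulse solutions of the water wave problem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider two-dimensional irrotational water waves over a flat bottom, with or without surface tension. For every non-resonant carrier wave number at which the Nonlinear Schr\"odinger equation is focusing, we construct exact modulating pulse solutions whose envelope and carrier wave travel at different speeds. The solutions are time-periodic in the frame of the envelope and are close to an envelope soliton of amplitude $\cO(\eps)$. They exist for all times on a moving interval of length $e^{\gamma/\eps}$, and their tails are smaller than $e^{-\gamma/\eps}$. For pure gravity waves the only hypothesis is the Benjamin--Feir condition. The proof combines a filtered fixed point problem, a positive commutator estimate and a Nash--Moser iteration.
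\end{abstract}

\section{Introduction}

The irrotational motion of an ideal fluid under a free surface $y=\eta(x,t)$ is governed by
\begin{equation}\label{ww}
\begin{aligned}
&\Delta\phi=0\quad(-1<y<\eta),\qquad \phi_y=0\quad(y=-1),\\
&\eta_t+\phi_x\eta_x=\phi_y,\qquad
\phi_t+\tfrac12|\nabla\phi|^2+\eta=\frac{\sigma\eta_{xx}}{(1+\eta_x^2)^{3/2}}\quad(y=\eta).
\end{aligned}
\end{equation}
Depth and gravity are scaled to one, and $\sigma\ge0$ measures surface tension. Linear waves $e^{i(kx\mp\omega(k)t)}$ obey the dispersion relation
\[
\omega(k)=k\sqrt{g(k)\ell(k)},\qquad g(k)=1+\sigma k^2,\qquad \ell(k)=\frac{\tanh k}{k}.
\]
The function $\omega$ is odd and real analytic, with $\omega'>0$ and $\omega'(0)=1$. Fix $k_0>0$ and put $\omega_0=\omega(k_0)$, $c_p=\omega_0/k_0$ and $c_g=\omega'(k_0)$. The ansatz
\[
\eta\approx\eps A(\eps(x-c_gt),\eps^2t)e^{i(k_0x-\omega_0t)}+c.c.
\]
leads to the Nonlinear Schr\"odinger (NLS) equation \cite{Za,HO,DR}
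\begin{equation}\label{nls}
\partial_{\mathsf t}A=i\nu_1\partial_\sx^2A+i\nu_2A|A|^2,\qquad
\nu_1=\frac{\omega''(k_0)}2,\qquad \nu_2=-\frac{2k_0^3\,\Xi}{\omega_0T_0}.
\end{equation}
Here $T_0=\tanh k_0$, $s_0=\sigma k_0^2$, and
\begin{equation}\label{Xi}
\begin{gathered}
\Xi=\frac{(3+E)^2}{8E}-\frac{G^2}{4(1-c_g^2)}-c_p^2+(1+s_0)T_0^2-2-\frac{s_0}2-\frac38s_0T_0^2,\\
E=(1+s_0)T_0^2-3s_0,\qquad G=2c_pc_g+(1+s_0)(1-T_0^2).
\end{gathered}
\end{equation}
If $\nu_1\nu_2>0$, then \eqref{nls} has the soliton $A_{\rm hom}(\sx)e^{i\nu_1\mathsf t}$ with $A_{\rm hom}=\sqrt{2\nu_1/\nu_2}\,\sech$. It predicts a \emph{moving modulating pulse}: a localized envelope traveling with speed $c_g$, through which the crests move with speed $c_p$. Such wave groups are observed in tanks and in simulations \cite{SCKO}. One would like to know whether \eqref{ww} has solutions of this form.

If $c_g=c_p$, the pulse is a steady wave, and it was constructed by Iooss and Kirchg\"assner \cite{IK}. This case needs $0<\sigma<1/3$ and one particular wave number. It never occurs for gravity waves. Hilder, de Rijk and Schneider \cite{HRS} found the analogous steady pulses in an FPU lattice, and recorded the construction of water wave pulses with $c_g\ne c_p$ as an open problem. It was also the goal of the research project \cite{Gr}.

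For $c_g\neq c_p$ the pulse resonates with infinitely many linear waves, so one has to allow small tails. Groves and Schneider constructed such \emph{generalized} modulating pulses for scalar wave equations: on the whole line in a semilinear case \cite{GS01}, and on polynomially and then exponentially long intervals in the quasilinear case \cite{GS05,GS08}. We prove the corresponding theorem for \eqref{ww}. We assume:
\begin{itemize}
\item[(H1)] $c_g\neq c_p$, $c_g\ne1$ and $\omega''(k_0)\ne0$;
\item[(H2)] $\omega(mk_0)\neq m\omega_0$ for all integers $m\geq2$;
\item[(H3)] $\omega(k)-c_gk\notin(\omega_0-c_gk_0)\Z$ whenever $k>0$, $k\ne k_0$ and $\omega'(k)=c_g$.
\end{itemize}
The case $m=2$ of (H2) says that $E\neq0$. We define the real numbers $\omega_\eps$ and $c=c_\eps$ by
\begin{equation}\label{speed}
\omega_\eps+i\eps c=\omega(k_0+i\eps),
\end{equation}
so that $\omega_\eps=\omega_0-\nu_1\eps^2+\cO(\eps^4)$ and $c=c_g+\cO(\eps^2)$.

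\begin{theorem}\label{main}
Let $\sigma\ge0$, and let $k_0>0$ satisfy \textup{(H1)--(H3)} and $\nu_1\nu_2>0$. There are $\gamma,\mu>0$, and for every integer $n\ge2$ there are $\eps_0,C>0$, with the following property. For all $\eps\in(0,\eps_0)$ the problem \eqref{ww} has a solution of class $C^n$ in the region
\[
|x-ct|<e^{\gamma/\eps},\qquad t\in\R,
\]
of the form
\[
\eta=\eta_{\rm mp}(x-ct,k_0x-\omega_\eps t),\qquad
\nabla\phi=\mathbf u_{\rm mp}(x-ct,k_0x-\omega_\eps t,y).
\]
The profiles are $2\pi$-periodic in their second argument, $\eta_{\rm mp}(-\xi,-\theta)=\eta_{\rm mp}(\xi,\theta)$, and
\begin{equation}\label{mainest}
\begin{aligned}
\big|\eta_{\rm mp}(\xi,\theta)-2\eps A_{\rm hom}(\eps\xi)\cos\theta\big|&\le C\eps^2e^{-\mu\eps|\xi|}+e^{-\gamma/\eps},\\
|\mathbf u_{\rm mp}(\xi,\theta,y)|&\le C\eps e^{-\mu\eps|\xi|}+e^{-\gamma/\eps}.
\end{aligned}
\end{equation}
\end{theorem}

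\begin{remark}
For $\sigma=0$ the function $\omega$ is strictly concave on $(0,\infty)$, so (H1)--(H3) hold for every $k_0$. The only remaining hypothesis is $\Xi>0$. This is the Benjamin--Feir condition $k_0>k_*\approx1.363$, cf.~\cite{HO}.

For $\sigma>0$ we have $\Xi\sim-\sigma k_0^2/8$ as $k_0\to\infty$, so all large $k_0$ are focusing. Moreover (H1)--(H3) exclude only countably many $k_0$. For (H1) and (H2) this follows from analyticity. If (H3) failed uncountably often, then for some $m$ the relation $\omega(k)-c_gk=m(\omega_0-c_gk_0)$ would hold along analytic branches $k(c_g)\ne k_0(c_g)$. Differentiation gives $k=mk_0$. Hence $m\ge2$ and $\omega'(m\,\cdot)\equiv\omega'$, which is false.
\end{remark}

\begin{remark}
The equations \eqref{ww} hold exactly and for all times, and the pulse travels forever without change of envelope. As in \cite{GS05,GS08,DPS} and in the conjectures of \cite[\S6]{HRS}, the interval in $x-ct$ is finite. It is exponentially longer than the pulse, whose width is $1/\eps$. We do not claim existence on the whole line; see \S\ref{sec:disc}.
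\end{remark}

Earlier rigorous results on NLS solitons in \eqref{ww} with $c_g\neq c_p$ concern the initial value problem. They show that \eqref{nls} approximates water waves for times $\cO(\eps^{-2})$, in infinite depth \cite{TW,IT} and in finite depth \cite{DSW,Du}. They do not give solutions which are periodic in a moving frame. The quasi-periodic traveling waves of \cite{BFM,FG} are perturbations of finite sums of linear waves and are not pulses. Modulating pulses for a semilinear wave equation in a periodic medium are constructed in \cite{DPS}.

\subsection{Approach and plan of paper}

The constructions in \cite{GS01,GS05,GS08,DPS} treat $x-ct$ as an evolution variable. For \eqref{ww} the resulting system is quasilinear and has infinitely many stable, unstable and neutral directions. We avoid this formulation and solve for the whole space-time profile at once.

In \S\ref{sec:conf} we pass to conformal variables and linearize. In \S\ref{sec:app} we remove the resonances with a meromorphic filter. A rescaled fixed point argument, in the spirit of \cite{FP}, then gives an exponentially localized pulse with an exponentially small residual.

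In \S\ref{sec:lin} we solve the linearized equation on an interval of exponentially large length $L$, with bounds which are polynomial in $L$. Near the carrier frequency we use reversibility and the nondegeneracy of the soliton. Every other resonant wave has a group velocity different from $c$ and leaves the pulse. One positive commutator estimate controls all these waves together. In \S\ref{sec:proof} a Nash--Moser iteration removes the residual.

Several tools are borrowed. For conformal variables see \cite{DKSZ,HIT}, for the good unknown \cite{La}, and for symmetrization and positive commutators in water waves \cite{ABZ}. Solvability by duality for operators of real principal type is classical \cite[Ch.~26]{Ho}; for local quasilinear versions see \cite{De}. Duality estimates are also used in the control of water waves \cite{ABH}. Iterating with an approximate right inverse goes back to \cite{Ze}.

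\section{The conformal formulation}\label{sec:conf}

Let $\alpha$ be the conformal parameter on the free surface, and put
\[
\Omega=\omega_\eps-ck_0,\qquad \xi=\alpha-ct,\qquad\tau=\Omega t,\qquad\theta=k_0\xi-\tau=k_0\alpha-\omega_\eps t .
\]
By (H1), $\Omega$ stays away from zero as $\eps\to0$. All functions live on the cylinder $(\xi,\tau)\in\R\times\R/2\pi\Z$, and $\|\cdot\|_r$ is the $H^r$-norm there, with $\|\cdot\|=\|\cdot\|_0$. We write $\partial=\partial_\alpha=\partial_\xi$, $D=-i\partial$ and $\partial_t=\Omega\partial_\tau-c\partial$. On the Fourier mode $e^{i(k\xi-m\tau)}=e^{i(\kappa\xi+m\theta)}$ the operator $\partial_t$ acts as $-i\lambda$, where
\[
\kappa=k-mk_0,\qquad\lambda=ck+m\Omega=c\kappa+m\omega_\eps .
\]

Let $\T=i\tanh D=\partial\,\ell(D)$. For real $f$, the function $f+i\T f$ is the upper trace of a function which is holomorphic in $-1<\Im z<0$ and real on $\Im z=-1$. On the line $\Im z=y$ this function equals
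\begin{equation}\label{ext}
e^{-(1+y)D}\sech(D)f .
\end{equation}
By the addition formula for $\tanh$, the traces with $f\in H^r$, $r\geq2$, form a closed real subalgebra $\mathfrak H^r$ of $H^r$.

The unknown is a pair of real functions $U=(X,v)$ with $\nabla X$ and $v$ small in $H^r$. Set
\[
Y=\T X,\quad Z=\alpha+X+iY,\quad J=|Z_\alpha|^2,\quad V=v+i\T v,\quad W=\frac V{Z_\alpha},\quad H=J^{-1/2}\Im\frac{Z_{\alpha\alpha}}{Z_\alpha}.
\]
Thus $Z$ parametrizes the surface, $H$ is its curvature, and $\overline W$ is the fluid velocity. The kinematic condition and the $\alpha$-derivative of Bernoulli's law read $F(U)=0$, where
\begin{equation}\label{F}
F_1=\Im\big(Z_t\overline{Z_\alpha}+V\big),\qquad F_2=v_t+\partial\mathcal B,\qquad
\mathcal B=-\Re(WZ_t)+\tfrac12|W|^2+Y-\sigma H .
\end{equation}
We return to \eqref{ww} in \S\ref{sec:euler}.

\paragraph{Reversibility.} The words \emph{even} and \emph{odd} refer to $(\xi,\tau)\mapsto(-\xi,-\tau)$. We call $U$ \emph{symmetric} if $X$ is odd and $v$ is even. Then $Y$ is even and $F(U)$ is odd.

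\subsection{The linearization}

To a variation $h=(\dot X,\dot v)\in H^r\times H^{r-1}$ we associate $\dot Z=\dot X+i\T\dot X$ and
\begin{equation}\label{good}
\zeta=\dot Z/Z_\alpha=p+i\T p,\qquad q_1=J\,\T p,\qquad q_2=\dot v-\partial\Re(V\zeta).
\end{equation}
Here we used $\zeta\in\mathfrak H^r$. Conversely, $p$ and $q_2$ determine $h$.

\begin{lemma}\label{lem:lin}
With $q=(q_1,q_2)$ we have
\begin{equation}\label{linid}
F'(U)h=\cL_Uq+\partial\big(pF_1,\;pF_2+J^{-1}F_1\T q_2\big),
\end{equation}
where
\[
\cL_Uq=\big(\partial_tq_1+\partial(bq_1)+\T q_2,\ \ \partial_tq_2+\partial(bq_2)+\partial\mathcal Aq_1\big),\qquad
\mathcal A=\frac{\mathfrak a}J-\sigma\big((J^{-1/2}\partial)^2+H^2\big)J^{-1/2},
\]
and $b=J^{-1}\Re(V-Z_t\overline{Z_\alpha})$, $\mathfrak a=-\Im B$, $B=W_tZ_\alpha+(\overline W-Z_t)W_\alpha-iZ_\alpha$.
\end{lemma}

\begin{proof}
Since $V\zeta\in\mathfrak H^r$, we have $\dot V=\partial(V\zeta)+Q$ with $Q=q_2+i\T q_2$. Therefore
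\[
\dot F_1=\partial_t\Im\big(\dot Z\overline{Z_\alpha}\big)+\partial\Im\big(Z_t\overline{Z_\alpha\zeta}+V\zeta\big)+\T q_2
=\partial_tq_1+\partial(pF_1+bq_1)+\T q_2 .
\]
Next, $\dot W=W_\alpha\zeta+Q/Z_\alpha$ and $(\overline W-Z_t)/Z_\alpha=b-iF_1/J$. This gives
\[
\dot F_2=\partial_tq_2+\partial\big(\Re(B\zeta)+bq_2+J^{-1}F_1\T q_2-\sigma\dot H\big).
\]
It remains to insert $\Re B=F_2+\sigma H_\alpha$ and the variation of curvature
$\dot H=pH_\alpha+((J^{-1/2}\partial)^2+H^2)J^{-1/2}q_1$.
\end{proof}

Note that $q_1$ enters $\cL_Uq$ only through differential operators. If $U$ is symmetric, then $\cL_U$ maps even functions to odd ones and odd functions to even ones.

\section{The approximate pulse}\label{sec:app}

Define the jet
\[
\jet U=(Y,X_\alpha,X_t,Y_\alpha,Y_t,v,\T v,\sigma X_{\alpha\alpha},\sigma Y_{\alpha\alpha}).
\]
It controls $\nabla X$, because $\Omega X_\tau=X_t+cX_\alpha$. We prove the following.

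\begin{proposition}\label{prop:app}
There are $\gamma_0,\mu>0$ and, for small $\eps$, a symmetric $U_a=(X_a,v_a)$ such that for all $j\geq0$
\begin{gather*}
|\nabla^j\jet U_a|\le C_j\eps e^{-\mu\eps|\xi|},\qquad |X_a|\le C\eps,\qquad \|F(U_a)\|_j\le C_je^{-\gamma_0/\eps},\\
|Y_a-2\eps A_{\rm hom}(\eps\xi)\cos\theta|\le C\eps^2e^{-\mu\eps|\xi|}.
\end{gather*}
\end{proposition}

\subsection{Filtering out the resonances}

We have $F(U)=F'(0)U+\iota\cN(\jet U)$ with $F'(0)U=(Y_t+\T v,\,v_t+\partial g(D)Y)$ and $\cN_2=\mathcal B-g(D)Y$. On the modes $m\ne0$ we take
\[
\cN_1=Y_tX_\alpha-X_tY_\alpha,\qquad \iota f=(f_1,\partial f_2).
\]
On the mode $m=0$ we use $Y_tX_\alpha-X_tY_\alpha=\partial_t(YX_\alpha)-\partial(YX_t)$. There we let $\cN_1$ be the $\tau$-average of $-Y(cX_\alpha+X_t)$, and $\iota f=(\partial f_1,\partial f_2)$.

For $\mu\geq0$ let $E_\mu$ be the Banach algebra of holomorphic functions on $|\Im\sx|<1$ with finite norm $\sup_{|y|<1}\|\cosh(\mu\,\cdot)A(\cdot+iy)\|_{H^1(\R)}$. Let $\cX_\mu$ be the Banach algebra of functions
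\[
f=\sum_mf_m(\eps\xi)e^{im\theta},\qquad\|f\|_{\cX_\mu}=\sum_me^{|m|}\|f_m\|_{E_\mu}.
\]
Then $\cN$ is holomorphic near $0$ in $\cX_\mu^9$ and vanishes to second order. Fourier multipliers which are holomorphic and uniformly bounded for $|\Im\kappa|\le\mu\eps$ act boundedly on $\cX_\mu$. Moreover $|\nabla^jf|\le C_je^{-\mu\eps|\xi|}\|f\|_{\cX_\mu}$.

With $\Delta=\lambda^2-\omega(k)^2$, the equation $F'(0)U=\iota f$ is formally solved by
\begin{equation}\label{sol}
\begin{aligned}
i\tanh(k)X=Y&=\frac{i\lambda f_1-k\tanh(k)f_2}\Delta,& v&=\frac{ikgf_1-k\lambda f_2}\Delta&&(m\ne0),\\
\ell X_\alpha=Y&=\frac{cf_1+\ell f_2}{g\ell-c^2},& v&=\frac{gf_1+cf_2}{g\ell-c^2}&&(m=0).
\end{aligned}
\end{equation}
Let $S_m(\kappa)$ be the matrix which sends $f$ to $(X,v)$ if $m\neq0$, and to $(X_\alpha,v)$ if $m=0$. Fix a small $\delta\in(0,\min(1,k_0)/8)$ and consider the complex disc $|\kappa|\le4\delta$. Put $e_\sigma=1$ if $\sigma=0$ and $e_\sigma=2$ if $\sigma>0$. For small $\eps$ the following holds on this disc.
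\begin{itemize}
\item $S_0$ is holomorphic and bounded, since $c_g\ne1$.
\item For $|m|\ge2$, (H2) gives $|\Delta|\ge C^{-1}|m|^{e_\sigma+1}$. So the $X$-row of $S_m$ is $\cO(|m|^{-e_\sigma})$, and the $v$-row is $\cO(1)$.
\item For $m=\pm1$, \eqref{speed} gives $\Delta=(\kappa^2+\eps^2)\big(-\omega_0\omega''(k_0)+\cO(|\kappa|+\eps)\big)$. So $(\kappa^2+\eps^2)S_{\pm1}$ is holomorphic and bounded.
\end{itemize}
Outside the disc, the $S_m$ have real poles. We remove them as follows. Let $n=\lfloor1/\eps\rfloor$ and $\mu=\delta/8$. For $\pi(\kappa)=\sum\pi_j\kappa^j$, holomorphic with $|\pi|\le1$ on the disc, put
\[
\pi^\natural(\kappa)=\frac{\sum_{j<n}\pi_j\kappa^j}{1+(\kappa/\delta)^{2n}}.
\]
If $|\Im\kappa|\le\mu\eps$ and $|\kappa|\geq\delta/2$, then $|\arg\kappa^{2n}|\le\pi/4$. Together with $|\pi_j|\le(4\delta)^{-j}$ this yields
\begin{equation}\label{filter}
\begin{aligned}
|\pi^\natural(\kappa)|&\le C\max(1,|\kappa|/\delta)^{-n}&&\text{for }|\Im\kappa|\le\mu\eps,\\
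|\pi^\natural(\kappa)-\pi(\kappa)|&\le C2^{-n}&&\text{for }|\kappa|\le\delta/2 .
\end{aligned}
\end{equation}
Also $\pi^\natural(\kappa)=\pi(0)+\cO(|\kappa|)$ in the strip, by Schwarz's lemma.

Let $\cS$ be the multiplier with symbols $S_m^\natural$ for $m\neq\pm1$, and $((\kappa^2+\eps^2)S_{m})^\natural/(\kappa^2+\eps^2)$ for $m=\pm1$. The mode $m=0$ of $X$ is normalized to vanish at $\xi=0$. The filter preserves reality and parity, so $\cS\cN$ maps jets with the symmetric parities to symmetric states.

The multipliers which produce the jet from $X$ are $\cO((\jb m\jb\kappa)^{e_\sigma})$. Hence, by \eqref{filter}, $\jet\cS$ has symbols
\begin{equation}\label{symb}
R_m(\kappa)\quad(m\ne\pm1),\qquad\frac{R_{m}(\kappa)}{\kappa^2+\eps^2}\quad(m=\pm1),
\end{equation}
where the $R_m$ are holomorphic and uniformly bounded in the strip. For $|m|\le2$ we have $R_m=R_m^0+\cO(|\kappa|+\eps)$ with constant matrices $R^0_m$.

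For real $\kappa$ the symbol of $\iota-F'(0)\cS$ is $\cO(\eps^{-2}\jb m^3\jb\kappa^3)$, with an extra factor $2^{-n}$ if $|\kappa|\le\delta/2$. Elements of $\cX_0$ have Fourier transforms which decay like $e^{-|m|-|\kappa|/\eps}$ in $L^2$. With $\gamma_0=\delta/4$ we conclude that
\begin{equation}\label{err}
\|(\iota-F'(0)\cS)f\|_j\le C_je^{-\gamma_0/\eps}\|f\|_{\cX_0}\qquad(j\ge0).
\end{equation}

\subsection{Discussion of the reduced system}

We solve
\begin{equation}\label{fix}
u=-\jet\cS\cN(u).
\end{equation}
Write $u=\eps u_c+\eps^2u_s$, where $u_c$ contains the modes $m=\pm1$ and $u_s$ contains the others. Let $\cY_\mu$ be the space of such pairs which are real, have the symmetric parities, and satisfy $u_c,\partial_\sx u_c,u_s\in\cX_\mu$. Here $\sx=\eps\xi$. Then \eqref{fix} becomes a fixed point problem for a map $\cG_\eps$ on $\cY_\mu$.

Let $\cN^{(2)}$ and $\cN^{(3)}$ be the quadratic and cubic parts of $\cN$ at $\eps=0$. The function $\cN^{(2)}(u_c,u_c)$ contains only the modes $0,\pm2$, and has an $\sx$-derivative in $\cX_\mu$. Substituting $\kappa=\eps D_\sx$ in \eqref{symb}, we find $\cG_\eps=\cG_0+\cO(\eps)$, where
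\[
\cG_0(u_c,u_s)=-\Big((1-\partial_\sx^2)^{-1}R^0\big[2\cN^{(2)}(u_c,u_s)+\cN^{(3)}(u_c,u_c,u_c)\big]_c,\ \ R^0\cN^{(2)}(u_c,u_c)\Big).
\]
This holds uniformly on bounded subsets of the complexified space. By Cauchy's estimate it also holds for the derivatives. The same is true in $\cY_0$.

At $\kappa=\eps=0$ and $m=1$ the two numerators in \eqref{sol} are proportional. So the range of $R_1^0$ is spanned by the jet $\mathbf e$ of the linear wave with $Y=e^{i\theta}$. Fixed points of $\cG_0$ therefore have $u_c=A(\sx)\mathbf e\,e^{i\theta}+c.c.$, with $A(-\sx)=\overline{A(\sx)}$. We eliminate $u_s$ and use the invariance under shifts in $\theta$. This gives
\begin{equation}\label{red}
A-A''=\nu|A|^2A
\end{equation}
with a constant $\nu$.

\subsection{Computation of the cubic coefficient}

We show that $\nu=\nu_2/\nu_1$. The nonlinear terms of $\cG_0$ act pointwise in $\sx$, so we may freeze the amplitude. Let $K=k_0/T_0$ and $Y=\bar Y+a_1\cos\theta+a_2\cos2\theta$, with $\bar Y,a_2=\cO(a_1^2)$. Let $\bar v$ be the mean of $v$. The jet is then given by
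\[
Z_\alpha=1+x_1+ix_2,\qquad x_1=\bar Y+Ka_1\cos\theta+K(1+T_0^2)a_2\cos2\theta,\qquad x_2=\partial Y,
\]
and $Z_t=\hat c-c_pZ_\alpha$, where $\partial=k_0\partial_\theta$ and $\hat c=c_p+(c_p-c_g)\bar Y$. The first equation, integrated once in the mode $m=0$, gives
\[
V=\hat cZ_\alpha-\hat C,\qquad\hat C=\hat c(1+\bar Y)-\bar v,\qquad\bar v=c_g\bar Y-\tfrac12(c_p-c_g)Ka_1^2+\cO(a_1^4).
\]
The second equation, integrated once, becomes
\begin{equation}\label{bern}
\frac{\hat C^2}{2J}+Y-\sigma H-\frac{\hat c^2}2+(c_p-c_g)\bar v=0 .
\end{equation}
Up to quartic terms,
\begin{align*}
J^{-1}&=1-2x_1+3x_1^2-x_2^2-4x_1^3+4x_1x_2^2,\\
H&=\big(1-2x_1+3x_1^2-\tfrac32x_2^2\big)\partial x_2-(1-3x_1)x_2\partial x_1 .
\end{align*}
We also use $c_p^2K=1+s_0$ and $2c_pc_gK=1+3s_0+K(1+s_0)(1-T_0^2)$. The quadratic terms in \eqref{bern} give
\[
a_2=\frac{Ka_1^2}4\Big(1+\frac3E\Big),\qquad\bar Y=-\frac{Ka_1^2}4\Big(2+\frac G{1-c_g^2}\Big).
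\]
The cubic part of the coefficient of $\cos\theta$ is
\[
KGa_1\bar Y+\frac K2(3+E)a_1a_2+K^2a_1^3\Big(c_pc_g-c_p^2+\frac{1+s_0}2T_0^2-\frac32-\frac38s_0T_0^2\Big)=K^2\Xi a_1^3 .
\]
After the same elimination of $v$, the linear part in the mode $m=1$ is $-\Delta/(k\tanh k)$. Since $a_1=2|A|$, we obtain $\omega_0\omega''(k_0)(A-A'')+4k_0T_0K^2\Xi|A|^2A=0$. This is \eqref{red} with $\nu=\nu_2/\nu_1$.

\subsection{The soliton and its persistence}

\begin{proof}[Proof of Proposition~\ref{prop:app}]
The solution $A_{\rm hom}$ of \eqref{red} defines a fixed point $u^0\in\cY_\mu$ of $\cG_0$. We claim that $I-\cG_0'(u^0)$ is invertible on $\cY_\mu$ and on $\cY_0$. After eliminating $u_s$ and the components of $u_c$ complementary to $\mathbf e$, we must invert
\[
A\mapsto A-(1-\partial_\sx^2)^{-1}\sech^2(\sx)\,(4A+2\overline A).
\]
This is a compact perturbation of the identity, by Rellich's theorem on the lines $\Im\sx=\pm1$. For an element of the kernel, $\Re A$ is even and $\Im A$ is odd. They are annihilated by $1-\partial_\sx^2-6\sech^2$ and $1-\partial_\sx^2-2\sech^2$, respectively. The $L^2$-kernels of these operators are spanned by the odd function $\sech'$ and the even function $\sech$. So the kernel is trivial, and the claim follows.

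The contraction principle now gives a fixed point of $\cG_\eps$ at distance $\cO(\eps)$ from $u^0$. At this point $I-\cG_\eps'$ has a uniformly bounded inverse on $\cY_0$. Let $u$ be the corresponding solution of \eqref{fix}, and put $U_a=-\cS\cN(u)$. Then $\jet U_a=u$ and $F(U_a)=(\iota-F'(0)\cS)\cN(u)$. The estimates follow from \eqref{err} and the definition of $\cX_\mu$. For $X_a$ we note that the mode $m=0$ of $\partial X_a$ is $\cO(\eps^2e^{-\mu\eps|\xi|})$.
\end{proof}

From now on $0<\gamma\le\gamma_0/30$ and
\[
L=e^{\gamma/\eps},\qquad\cW=(-L,L)\times\R/2\pi\Z .
\]
We write $|\cdot|_j$ for the norm of $H^j(\cW)$. We let $\Pi$ be the Fourier projection onto the \emph{carrier band} $\{m=\pm1,\ |\kappa|\le\gamma\}$.

\begin{lemma}\label{lem:core}
Let $j\geq2$ and let $\eps$ be small. For every real odd $f^\flat=\Pi f^\flat\in L^2$ there is an even $q$ with
\[
\|q\|_j\le L^3\|f^\flat\|,\qquad|\cL_{U_a}q-f^\flat|_j\le L^{-20}\|f^\flat\| .
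\]
\end{lemma}

\begin{proof}
We have $f^\flat=\iota f$ with $f=(f_1^\flat,\partial^{-1}f_2^\flat)$ and $\|f\|_{\cX_0}\le C\eps^{-1}L\|f^\flat\|$. Since $I-\cG'_\eps$ is invertible on $\cY_0$, there is a symmetric $h=(\dot X,\dot v)$ with
\[
h=-\cS(\cN'(u)\jet h-f),\qquad\|\jet h\|_{\cX_0}\le C\eps^{-C}\|f\|_{\cX_0}.
\]
Then $F'(U_a)h-f^\flat=(\iota-F'(0)\cS)(\cN'(u)\jet h-f)$. By \eqref{err},
\[
\|\nabla\dot X\|_{j+2}+\|\dot v\|_{j+2}\le L^2\|f^\flat\|,\qquad\|F'(U_a)h-f^\flat\|_j\le L^{-28}\|f^\flat\| .
\]
Only the mode $m=0$ of $\dot X$ can fail to be in $L^2$, and it is odd in $\xi$. Hardy's inequality gives $\|\jb\xi^{-1}\dot X\|\le C\|\nabla\dot X\|$. It also shows that cutting off this mode at a large distance changes $\nabla\dot X$ arbitrarily little in $H^{j+2}$. So we may assume $\dot X\in H^{j+3}$, at the cost of a factor $2$ in the bounds.

Define $p$ and $q$ by \eqref{good}, that is, $q_1=\dot Y(1+\partial X_a)-\dot X\partial Y_a$ and $q_2=\dot v-\partial\Re(W\dot Z)$. Where $\dot X$ is not differentiated, it is multiplied by a function which is $\cO(\jb\xi^{-1})$ with all derivatives. Hence $\|q\|_{j+1}\le CL^2\|f^\flat\|$. Also $|p|_{j+1}\le CL^3\|f^\flat\|$. Now use \eqref{linid} and $\|F(U_a)\|_{j+1}\le CL^{-30}$.
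\end{proof}

\section{The affine problem on a long interval}\label{sec:lin}

For an integer $s\geq0$ and $N\ge1$ we put
\[
\|f\|_{r,N}=\|f\|_r+N^{-s}\|f\|_{r+s},\qquad|f|_{r,N}=|f|_r+N^{-s}|f|_{r+s}.
\]
The first norm is equivalent to $\|\Lambda f\|$, where $\Lambda$ is the multiplier $\jb\bk^r\jb{\bk/N}^s$ and $\bk=(k,m)$. For $r\geq2$ both are algebra norms. Reflection at $\xi=\pm L$ gives an extension operator from $\cW$ which preserves parity and is bounded in all norms that we use. Constants may depend on $r,s,\gamma$, but never on $N$ or $\eps$. Likewise, ``$\eps$ small'' is uniform in $N$.

\begin{proposition}\label{prop:inv}
There is an integer $d\geq7$, independent of $r,s,\gamma$, such that the following holds for $r\ge d$ and small $\eps$. Let $U=U_a+w$, where $w\in H^\infty$ is symmetric and $\|w\|_{r+d,N}\le L^{-d}$. For every odd $f\in H^{r+d+s}(\cW)$ there is a symmetric $h$ with
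\[
\|h\|_{r,N}\le L^d|f|_{r+d,N},\qquad|F'(U)h-f|_r\le L^d|f|_{r+d,N}\,|F(U)|_{r+d,N}.
\]
\end{proposition}

\subsection{Symmetrization}

Put
\[
(o,\beta)=\big(0,(\mathfrak a/J)^{1/2}\big)\ \text{ if }\sigma=0,\qquad(o,\beta)=\big(\tfrac12,J^{-3/4}\big)\ \text{ if }\sigma>0,
\]
and $\Gamma=\jb D^{o/2}$. The symbol $\omega$ has order at most $1+o$. We have $\mathcal A=\beta^2g(D)+\sigma\mathcal A_1$, where $\mathcal A_1$ is a first order differential operator which vanishes at $U=0$. Define
\[
\cM=\mathsf O\diag\big(\sqrt{g(D)}\,\beta,\sqrt{\ell(D)}\big),\qquad\mathsf O=\frac1{\sqrt2}\begin{pmatrix}1&1\\1&-1\end{pmatrix},\qquad\mathsf J=\diag(1,-1).
\]
Apart from the conjugation by $\mathsf O$, the entries of $\cM\cL_U\cM^{-1}$ are
\[
\begin{pmatrix}\sqrt g\,\beta(\partial_t+\partial b)\beta^{-1}g^{-1/2}&\sqrt g\,\beta\,\partial\sqrt\ell\\ \sqrt\ell\,\partial\mathcal A\beta^{-1}g^{-1/2}&\partial_t+\sqrt\ell\,\partial b\,\ell^{-1/2}\end{pmatrix}.
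\]
We commute the coefficients to the left and use $\partial\sqrt{g\ell}=i\omega(D)$. This gives
\begin{equation}\label{P}
\cP:=-\big(\Lambda\cM\cL_U\cM^{-1}\Lambda^{-1}\big)^*=\partial_t+b\partial+i\beta\omega(D)\mathsf J+\cR .
\end{equation}
The remainder $\cR$ is a finite sum of products of multipliers, coefficients and commutators of the two. Each product has total order at most $o$ in $D$, and contains a factor which vanishes at $U=0$. We mark by a superscript $0$ the value of a quantity at $w=0$, and by a superscript $1$ its increment. Thus $\cR=\cR^0+\cR^1$, and so on. The two parts are estimated differently.

\paragraph{The smooth, localized part.} Let $\varrho=\jb{\eps\xi}^{-1}$. Let $\Psi^j$ be the class of pseudodifferential operators whose symbols satisfy
\[
|\partial_{\xi,\tau}^{\mathbf a}\partial_{k,m}^{\mathbf b}\pi|\le C_{\mathbf a\mathbf b}\,\varrho^2\jb k^{j-|\mathbf b|}.
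\]
We use the standard calculus \cite[\S\S18.4--18.6]{Ho} for the metric $d\xi^2+d\tau^2+\jb k^{-2}(dk^2+dm^2)$. The weights $\varrho$, $\jb k$ and $\Lambda$ are admissible, uniformly in $\eps$ and $N$. Scalar commutators lose one order, and $\varrho^{-1}\jb D^{-j_1}\Psi^{j_1+j_2}\jb D^{-j_2}\varrho^{-1}$ is bounded on $L^2$. By Proposition~\ref{prop:app},
\begin{equation}\label{R0}
b^0,\ \beta^0-1\in\eps\Psi^0,\qquad\cR^0\in\eps\Psi^o .
\end{equation}

\paragraph{The rough, small part.} For a symbol $\pi(k)$ of order $j$, the mean value theorem and Peetre's inequality give
\[
|\pi(k)-\pi(k')|\le C\jb{k'}^{j-1}\jb{k-k'}^{|j|+2},\qquad
\Big|\frac{\Lambda(\bk)}{\Lambda(\bk')}-1\Big|\le C\,\frac{\jb{\bk-\bk'}^2\Lambda(\bk-\bk')}{\jb{k'}} .
\]
Apply Young's inequality to the Fourier kernels. It shows that commutators with a coefficient $f$ lose one order in $D$, with bounds that involve only $\|f\|_{r+d_0,N}$. Here $d_0$ is an absolute constant. The coefficients are analytic functions of finitely many derivatives of $\jet U$. Hence there is an absolute constant $d_1\geq5$ such that, if $\delta_w:=\|w\|_{r+d_1,N}$ is small,
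\begin{equation}\label{R1}
\|\Gamma^{-1}\cR^1\Gamma^{-1}\|_{L^2\to L^2}+\|b^1\|_{r+d_0,N}+\|\beta^1\|_{r+d_0,N}\le C\delta_w .
\end{equation}

\subsection{A positive commutator estimate}

\begin{lemma}\label{lem:apriori}
Let $r\geq2$, let $\eps$ be small and let $\delta_w\le L^{-2}$. For $\varphi\in C_c^\infty(\cW)^2$ define $y$ by $\varphi=\cM^*\Lambda y$. Then
\[
\|y\|\le L^2\big(\|\cP y\|+\|\Pi\varphi\|\big).
\]
\end{lemma}

\begin{proof}
Let $P=\omega(k)\mathsf J-\lambda=\diag(P_+,P_-)$ and $P'=\partial_kP=\omega'(k)\mathsf J-c$. Put
\[
\psi=M\arctan(\eps\xi),\qquad\psi'=M\eps\varrho^2,\qquad z=e^\psi y .
\]
The constant $M\geq1$ is chosen below. Constants and symbol bounds which depend on $M$ carry the index $M$.

\emph{Step 1: the commutator.} The first and second derivatives of $e^{\pm\psi}$ lie in $\eps\Psi^0_M$ and $\eps^2\Psi^0_M$, respectively. So \eqref{P} and \eqref{R0} give
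\begin{equation}\label{conj}
e^\psi\cP^0e^{-\psi}=iP-\psi'P'+b^0\partial+i(\beta^0-1)\omega(D)\mathsf J+\cR^0+\eps^2\Psi^o_M .
\end{equation}
Let $Q=-\Gamma^{-2}P'$. This is a real diagonal multiplier of order zero. We apply \eqref{conj} to $z$, pair with $Qz$ and take real parts. The term $iP$ drops out. The term $-\psi'P'$ contributes
\[
M\eps\|\varrho\Gamma^{-1}P'z\|^2+\cO(M\eps^2)\|\varrho\Gamma z\|^2 .
\]
The next two terms, multiplied by $Q$, have skew-Hermitian principal symbols. Their self-adjoint parts therefore lie in $\eps\Psi^o$, as does $Q\cR^0$.

The same cancellation applies to $\cP^1=b^1\partial+i\beta^1\omega(D)\mathsf J+\cR^1$ and the self-adjoint operator $e^\psi Qe^\psi$. By \eqref{R1} it gives $|\Re\jb{\cP^1y,e^\psi Qe^\psi y}|\le C_M\delta_w\|\Gamma y\|^2$. Altogether,
\begin{equation}\label{step1}
M\eps\|\varrho\Gamma^{-1}P'z\|^2\le(C\eps+C_M\eps^2)\|\varrho\Gamma z\|^2+C_M\big(\|\cP y\|\|y\|+\delta_w\|\Gamma y\|^2\big).
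\end{equation}

\emph{Step 2: the zeros of $P'$.} The symbol $P_-'=-\omega'-c$ is elliptic of order $o$. So is $P_+'$, outside any neighborhood of the finite set $\mathcal Z=\{k:\omega'(k)=c_g\}$. Let $k\in\mathcal Z$ and $\eps=0$. By (H1) and (H3), $P_+(k,m)$ vanishes only for $(k,m)=\pm(k_0,1)$.

Choose $\chi\in C_c^\infty(\R)$ equal to $1$ near $\mathcal Z$, with support so close to $\mathcal Z$ that
\[
\Gamma\chi(k)=e_1(k,m)P_+(k,m)+e_2(k,m),\qquad e_2=e_2\Pi .
\]
Here $e_1$ and $e_2$ are supported in $\operatorname{supp}\chi$, and all their $k$-derivatives are bounded uniformly in $m\in\Z$. With $z=(z_+,z_-)$ it follows that
\[
\|\varrho\Gamma z\|\le C\|\varrho\Gamma^{-1}P'z\|+\|\varrho e_1P_+z_+\|+\|\varrho e_2z\| .
\]
The operator $e_1\jb D^2$ is bounded in $L^2$, with or without the weight $\varrho$. So \eqref{conj} and \eqref{R1} give
\[
\|\varrho e_1P_+z_+\|\le C_M\big(\|\cP y\|+\eps\|\varrho z\|+\delta_w\|\Gamma y\|\big).
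\]
Commuting $e_2$ with $e^\psi$ gives $\|\varrho e_2z\|\le C_M(\|\varrho e_2y\|+\eps\|\varrho y\|)$. Let $\cM_0$ be $\cM$ with $\beta$ replaced by $1$. Then
\[
e_2y=e_2\Lambda^{-1}(\cM_0^*)^{-1}\big(\varphi-(\cM-\cM_0)^*\Lambda y\big),
\]
and therefore $\|\varrho e_2y\|\le C(\|\Pi\varphi\|+\eps\|\varrho y\|+\delta_w\|y\|)$. The norms $\|\varrho\Gamma z\|$ and $\|\varrho\Gamma y\|$ are equivalent up to constants $C_M$. Hence
\begin{equation}\label{step2}
\|\varrho\Gamma z\|\le C\|\varrho\Gamma^{-1}P'z\|+C_M\big(\eps\|\varrho\Gamma z\|+\|\cP y\|+\|\Pi\varphi\|+\delta_w\|\Gamma y\|\big).
\end{equation}
The constants $C$ in \eqref{step1} and \eqref{step2} do not depend on $M$. We fix $M$ large and then take $\eps$ small. This yields
\begin{equation}\label{step12}
\eps\|\varrho\Gamma y\|^2\le C\big(\|\cP y\|\|y\|+\|\cP y\|^2+\|\Pi\varphi\|^2+\delta_w\|\Gamma y\|^2\big).
\end{equation}

\emph{Step 3: removing the weight.} The two components of $\mathsf O^*\Gamma y$ have the form $\pi f$, with $f$ supported in $\cW$. Indeed, $(\pi,f)=(\Gamma\Lambda^{-1}g^{-1/2},\beta^{-1}\varphi_1)$ or $(\Gamma\Lambda^{-1}\ell^{-1/2},\varphi_2)$. Let $\chi_L(\xi)=\chi_1(\xi/L)$, where $\chi_1\in C_c^\infty(-2,2)$ is even and equals $1$ on $[-1,1]$. Then $(1-\chi_L)\pi f=[\pi,\chi_L]f$. The kernel estimates above give
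\[
\|[\pi,\chi_L]\pi^{-1}\|_{L^2\to L^2}\le C\int|k|\jb k^C|\hat\chi_L(k)|\,dk\le C/L .
\]
Thus $\|\Gamma y\|\le2\|\chi_L\Gamma y\|\le C\eps L\|\varrho\Gamma y\|$. We insert this in \eqref{step12}. The term containing $\delta_w$ is absorbed because $C\eps L^2\delta_w\le C\eps$, and the lemma follows.
\end{proof}

\subsection{Proof of Proposition~\ref{prop:inv}}

Let $r\geq5$ and $\delta_w\le L^{-6}$. Let $f$ be odd, and extend it from $\cW$ to the cylinder. By Lemma~\ref{lem:apriori},
\[
|\jb{f,\varphi}|=|\jb{\Lambda\cM f,y}|\le CL^2|f|_{r+1,N}\big(\|\cP y\|+\|\Pi\varphi\|\big)
\]
for all $\varphi\in C_c^\infty(\cW)^2$. The theorems of Hahn--Banach and Riesz give $\tilde q\in L^2$ and $f^\flat=\Pi f^\flat\in L^2$ with $\jb{f,\varphi}=-\jb{\tilde q,\cP y}+\jb{f^\flat,\varphi}$. For $q=\cM^{-1}\Lambda^{-1}\tilde q$ this means
\[
\cL_Uq+f^\flat=f\ \text{ in }\cW,\qquad\|q\|_{r-1,N}+\|f^\flat\|\le CL^2|f|_{r+1,N}.
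\]
Taking real parts and using reversibility, we may assume that $q$ is real and even and that $f^\flat$ is real and odd.

Apply Lemma~\ref{lem:core} to $f^\flat$ with $j=r+s+4$, and call the result $q'$. Then
\[
|\cL_U(q+q')-f|_{r+1,N}\le C(L^{-20}+\delta_wL^3)\|f^\flat\|\le\tfrac12|f|_{r+1,N}.
\]
We repeat the construction with the error and sum the resulting geometric series. This gives an even $q$ with
\[
\cL_Uq=f\ \text{ in }\cW,\qquad\|q\|_{r-1,N}\le CL^5|f|_{r+1,N}.
\]

It remains to recover $h$. Choose an even $\chi_*\in C_c^\infty(\{L<|\xi|<L+1\})$ with integral one and with derivatives bounded independently of $L$. Put
\[
\tilde n=\chi_LJ^{-1}q_1-\chi_*\int_\R\chi_LJ^{-1}q_1\,d\xi .
\]
Replacing $q_1$ by $J\tilde n$ does not change $\cL_Uq$ in $\cW$. The function $\tilde n$ is supported in $|\xi|\le2L$ and has zero mean for each $\tau$. Since $\coth k-1/k$ is bounded, $p=\T^{-1}\tilde n$ is well defined and odd, and $\|p\|_{r-1,N}\le CL\|q\|_{r-1,N}$.

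With $\zeta=p+i\tilde n$ we set $h=(\Re(Z_\alpha\zeta),\,q_2+\partial\Re(V\zeta))$. Then $h$ is symmetric, and \eqref{linid} gives
\[
\|h\|_{r-2,N}\le CL^6|f|_{r+1,N},\qquad|F'(U)h-f|_{r-3}\le CL^6|f|_{r+1,N}|F(U)|_{r-2}.
\]
The proposition follows on replacing $r$ by $r+3$ and taking $d=d_1+3$.\qed

\section{Proof of Theorem~\ref{main}}\label{sec:proof}

\subsection{Removing the residual}

Fix $\gamma=\gamma_0/(30d)$, $s=104d$ and any $r\ge d$. Let $N_j=L^{(3/2)^j}$, and let $\mathsf S_j$ be the Fourier projection onto $|\bk|\le N_j$. Starting from $w_0=0$, we construct symmetric $w_j=\mathsf S_jw_j$ such that $U_j=U_a+w_j$ satisfies
\begin{equation}\label{ind}
|F(U_j)|_r\le N_j^{-26d},\qquad\|w_{j+1}-w_j\|_{r+2d}\le CN_j^{-20d}.
\end{equation}
The first bound holds for $j=0$, because $\|F(U_a)\|_r\le CL^{-30d}$.

Suppose that $w_0,\dots,w_j$ have been found. Then $\|w_j\|_{r+2d,N}\le C\|w_j\|_{r+2d}\le CL^{-20d}$ for all $N\ge N_j$. The map $F$ is analytic in the algebra norms and loses at most three derivatives. Hence
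\[
|F(U_j)|_{r+d+s}\le N_j^s\|F(U_j)\|_{r+d,N_j}\le CN_j^s .
\]
Take $N=N_j^{5/4}$. By interpolation,
\[
|F(U_j)|_{r+d,N}\le C\big(N^d|F(U_j)|_r+N^{-s}|F(U_j)|_{r+d+s}\big)\le N_j^{-24d}.
\]
Proposition~\ref{prop:inv} with $f=-F(U_j)$ gives $h$ with
\[
\|h\|_{r,N}\le N_j^{-23d},\qquad|F(U_j)+F'(U_j)h|_r\le N_j^{-47d}.
\]
Put $w_{j+1}=w_j+\mathsf S_{j+1}h$. We have
\begin{align*}
\|\mathsf S_{j+1}h\|_{r+2d}&\le CN_{j+1}^{2d}\|h\|_r\le CN_j^{-20d},\\
\|(1-\mathsf S_{j+1})h\|_{r+3}&\le CN_{j+1}^{3-s}N^s\|h\|_{r,N}\le CN_j^{-40d}.
\end{align*}
Taylor's formula now yields
\[
|F(U_{j+1})|_r\le N_j^{-47d}+C\|(1-\mathsf S_{j+1})h\|_{r+3}+C\|\mathsf S_{j+1}h\|_{r+3}^2\le CN_j^{-40d}\le N_{j+1}^{-26d}.
\]
This proves \eqref{ind}. So $w_j$ converges to a symmetric $w$, and $U=U_a+w$ satisfies
\begin{equation}\label{final}
F(U)=0\ \text{ in }\cW,\qquad\|w\|_{r+2d}\le CL^{-20d}.
\end{equation}

\subsection{Eulerian variables and the NLS estimate}\label{sec:euler}

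Take $r\ge n+4$. We extend $Z_\alpha-1$ and $V$ to the strip $-1<\Im z<0$ by \eqref{ext}. These multipliers are uniformly bounded on $\cX_\mu$ and on $H^r$. So both extensions are
\[
\cO\big(\eps e^{-\mu\eps|\xi|}+L^{-20d}\big).
\]
Integration extends $Z$ holomorphically to the strip, with $Z_z=1+\cO(\eps)$. On the lower boundary $Z_z$ is real, so $\Im Z$ is constant there. Letting $\alpha\to\infty$ shows that the constant is $-1$. Hence $Z$ maps the strip conformally onto a domain $\{-1<y<\eta(x,t)\}$, where $\eta(\alpha+X,t)=Y$.

Let $\Phi$ be the primitive of the extension of $V$ which vanishes at $z=ct-i$, and set $\phi=\Re\Phi\circ Z^{-1}$. Then $\phi$ is harmonic, $\phi_y=0$ on the bottom, and $\phi_x-i\phi_y=\Phi_z/Z_z$. The equation $F_1=0$ says that $Z_t-\overline W$ is tangent to the surface, which is the kinematic condition. On the surface,
\[
\phi_t+\tfrac12|\nabla\phi|^2+\eta-\sigma H=\partial_t\Re\Phi+\mathcal B,
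\]
and the $\alpha$-derivative of the right-hand side is $F_2$. By \eqref{final} this expression depends only on $t$ as long as $|\alpha-ct|<L$. We subtract its time integral from $\phi$. Since $|X|\le C\eps$, the equations \eqref{ww} then hold for $|x-ct|<L-1$.

We have $x-ct=\xi+X(\xi,\tau)$ on the surface, and similarly in the interior. So $\eta$ and $\nabla\phi$ are functions of $x-ct$, $\tau$ and $y$ which are $2\pi$-periodic in $\tau$. Since $k_0x-\omega_\eps t=k_0(x-ct)-\tau$, they have the form stated in the theorem. The symmetry of $U$ gives the symmetry of $\eta_{\rm mp}$.

Finally, evaluating $Y$ at $x$ instead of $\alpha$ changes it by at most $C\eps(\eps e^{-\mu\eps|\xi|}+L^{-20d})$. Proposition~\ref{prop:app} and \eqref{final} now give \eqref{mainest}. The theorem follows after replacing $\gamma$ by $\gamma/2$. Neither $\gamma$ nor $\mu$ depends on $n$.\qed

\section{Discussion}\label{sec:disc}

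Theorem~\ref{main} gives an upper bound for the tails. It does not show that they are nonzero. Their resonance with the linear waves $\pm\omega(k)=ck+m\Omega$ suggests that they are, as for Klein--Gordon breathers \cite{SK}.

The length of the interval enters the proof only through powers of $L$, which are paid for by the residual $e^{-\gamma_0/\eps}$. To reach the whole line one would have to continue a small time-periodic tail with infinitely many modes to all $\xi$. This resembles the global existence problem for spatially periodic water waves, and we leave it open. We also leave open the case of infinite depth, where the symbols are not smooth at $k=0$.

\end{document}
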